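\documentclass{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cy}{\mathrm{cy}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\hocolim}{\operatornamewithlimits{hocolim}}

\begin{document}

\title{Traces of units, the Yoneda lemma and a sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative ring spectrum. Schlichtkrull showed that the composite
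$$
BGL_1(R)\to \K(R)\to\THH(R)\to\Omega^\infty(R)
$$
is multiplication by the stable Hopf map, followed by the inclusion of the
units. We give a short proof. By the Yoneda lemma there are only two natural
maps $BG\to G$ for infinite loop spaces $G$, and one Koszul sign tells them
apart.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a connective commutative symmetric ring spectrum. The components of
$\Omega^\infty(R)$ that are invertible in $\pi_0R$ form the space of units
$GL_1(R)$. Under multiplication this is the infinite loop space of a connective
spectrum $gl_1(R)$. Regarding units as $1\times1$ matrices gives a map from
$BGL_1(R)$ to algebraic K-theory, which one can study through the composite
$$
\eta_R\colon BGL_1(R)\to\K(R)\xrightarrow{\tr}\THH(R)
\xrightarrow{r}\Omega^\infty(R).
$$
Here $\tr$ is the trace map to topological Hochschild homology, and $r$ is
induced by the multiplications $R^{\wedge(k+1)}\to R$. Write $\eta\in\pi_1^s$
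for the stable Hopf map. This paper gives a new proof of the following result.

\begin{theorem}[Schlichtkrull {\cite[Theorem 1.1]{Sch}}]\label{main}
The map $\eta_R$ is homotopic to the composite
$$
BGL_1(R)\simeq\Omega^\infty(gl_1(R)\wedge S^1)
\xrightarrow{\Omega^\infty(\id\wedge\eta)}
\Omega^\infty(gl_1(R))\simeq GL_1(R)\subseteq\Omega^\infty(R).
$$
\end{theorem}

The case of the sphere spectrum goes back to B\"okstedt and Waldhausen
\cite{BW}. For later uses of the theorem and the identity behind it, see
\cite{BCS} on Thom spectra and \cite{PS} on Floer theory. In degrees $\geq2$
the element $\eta$ acts by composition with an unstable map, so its actions on
the homotopy groups of $gl_1(R)$ and of $R$ agree. As in \cite{Sch}, this has
the following consequence.

\begin{corollary}
If $i\geq3$ and $x\in\pi_{i-1}R\cong\pi_iBGL_1(R)$ satisfies $\eta x\neq0$,
then $x$ has non-zero image in $\pi_i\K(R)$.
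\end{corollary}

The proof of Theorem \ref{main} has two parts. The first follows Schlichtkrull
and amounts to unwinding the definitions. It shows that $\eta_R$ is the
composite
$$
BG\xrightarrow{s}B^{\cy}G\xrightarrow{r}G
$$
for $G=GL_1(R)$, followed by the inclusion in $\Omega^\infty(R)$. Here
$B^{\cy}G$ is the cyclic bar construction, $s$ is a section of its projection
to $BG$, and $r$ is multiplication.

The second part identifies $rs$ for every infinite loop space $G$. In
\cite[\S7]{Sch} this is done by lifting the free loop fibration to spectra,
comparing two stable splittings, and recognizing their difference as the Hopf
construction on the multiplication of the circle. A further argument reconciles
two models of $BG$. We replace all of this by two observations.
\begin{itemize}
\item The functor $G\mapsto BG$ is a colimit of corepresentable functors. Hence
natural maps $BG\to G$ are classified by $\pi_1^s=\Z/2$, and it is enough to
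find one $G$ for which $rs$ is essential.
\item The section $s$ is natural for all maps of monoids, commutative or not,
and for the discrete group $\Z$ it is forced. For the groupoid of graded lines,
this shows that $rs$ takes a generating loop to the sign $-1$.
\end{itemize}
The argument makes no calculation with circle actions, free loop spaces or Hopf
constructions. It applies to any natural section $s$.

The device of leaving two candidates and deciding between them by an example is
taken from Carmeli, Schlank and Yanovski \cite[Proposition 3.20]{CSY}. They use
it to show that an invertible object $X$ of a symmetric monoidal
$\infty$-category has dimension $\eta\cdot X$. Keidar and Ragimov \cite{KR}
identify the dimension and trace of invertible objects as natural maps of
connective spectra. To deduce Theorem \ref{main} from those results one would
first have to identify $r\circ\tr$ coherently with the categorical dimension
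(compare \cite{HSS}). The two observations above let us work with the bar
constructions directly, so that no such comparison is needed.

Section \ref{monoids} recalls monoids and their bar constructions, and Section
\ref{traces} recalls the trace and carries out the first part of the proof. The
second part is in Section \ref{hopf}, which is independent of Section
\ref{traces}.

\subsection{Notation and conventions}
We write $\mathcal S$ for the $\infty$-category of spaces. Functors to
$\mathcal S$, natural transformations, limits and colimits are understood in
the homotopy coherent sense \cite{HTT}. Point-set objects are taken to be
well-pointed, so that the realization $|X_\bullet|$ of a simplicial space is its
colimit in $\mathcal S$. The classifying space of a topological category
$\mathcal C$ is written $|\mathcal C|$. Ring spectra are connective and, as in
\cite{Sch}, convergent. This only serves to give B\"okstedt's constructions
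their intended homotopy types. The sphere spectrum is $\Sph$, and the one fact
we need about it is that $\pi_1^s=\pi_1\Sph$ has order two, with generator
$\eta$.

\section{Monoids and the cyclic bar construction}\label{monoids}

The material in this section is standard.

\subsection{Monoids and $\Gamma$-spaces}\label{gamma}
Let $\Gamma^o$ be the category of finite based sets, and let $\bar T$ denote
$T$ with its base point removed. The category $\A$ has the same objects. A
morphism in $\A$ is a based map together with a total ordering of the preimage
of each non-base point, and orderings compose lexicographically.

A \emph{monoid} is a functor $M\colon\A\to\mathcal S$ for which the projections
induce equivalences $M(T)\simeq M(S^0)^{\bar T}$. A topological monoid gives an
example, by multiplying in the prescribed order. We also write $M$ for $M(S^0)$
and call $M$ \emph{group-like} if $\pi_0M$ is a group. A \emph{commutative
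monoid}, or special $\Gamma$-space, is a functor on $\Gamma^o$ satisfying the
same condition. Its underlying monoid is its restriction along $\A\to\Gamma^o$.

Let $S^1_\bullet=\Delta[1]/\partial\Delta[1]$, and let $DT=F(T,\Sph)$ be the
dual of a finite based set $T$. This is a finite product of copies of $\Sph$,
so it is connective. We use Segal's theorem in the following form; see
\cite[\S3]{Se}, \cite[\S5]{BF} and \cite[Remark 5.2.6.26]{HA}.

\begin{theorem}[Segal]\label{segal}
Sending a spectrum $g$ to the functor $G(T)=\Map(DT,g)$ defines an equivalence
from the $\infty$-category of connective spectra to that of group-like
commutative monoids. There are natural equivalences
$G\simeq\Omega^\infty(g)$ and
$|G(S^1_\bullet)|\simeq\Omega^\infty(g\wedge S^1)$.
\end{theorem}

Our commutative monoids arise as follows (compare \cite{May}). Enlarge $\A$ to a
2-category $\widetilde\A$ by adding a unique isomorphism, called a
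\emph{reordering}, between any two morphisms with the same underlying map. The
projection $\widetilde\A\to\Gamma^o$ is an equivalence. On passing to
classifying spaces, a 2-functor from $\widetilde\A$ to topological categories
therefore gives a functor $\Gamma^o\to\mathcal S$, whose restriction to $\A$ is
the original strict functor. A permutative category $\mathcal C$ defines such a
2-functor $T\mapsto\mathcal C^{\bar T}$, in which reorderings act by the
symmetry isomorphisms. This makes $|\mathcal C|$ a commutative monoid.

\subsection{The cyclic bar construction}\label{cyclic}
Identify $S^1_k$ with $\{0,\dots,k\}$, based at $0$. For $i<k$ the face map
$d_i$ merges $i$ and $i+1$, and $d_k$ merges $k$ and $0$. Ordering these pairs
as written lifts the projection $S^1_{\bullet+}\to S^1_\bullet$ to a map of
simplicial objects in $\A$. Evaluating a monoid $M$ on it gives the projection
from the cyclic bar construction to the usual one,
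$$
p\colon B^{\cy}M=|M(S^1_{\bullet+})|\to|M(S^1_\bullet)|=BM.
$$
In degree $k$ we have $p(a_0,\dots,a_k)=(a_1,\dots,a_k)$. An edge $(a,b)$ of
$B^{\cy}M$ runs from $d_1(a,b)=ba$ to $d_0(a,b)=ab$.

The definition of the trace involves a section of $p$. As the realization of a
cyclic space, $B^{\cy}M$ has a natural circle action \cite[Appendix B]{NS}.
Composing this action with $p$ and taking the adjoint gives a map from
$B^{\cy}M$ to the free loop space $L(BM)$, over $BM$. It is an equivalence when
$M$ is group-like \cite[\S V.1]{Go}, and the constant loops then define
$$
s\colon BM\to L(BM)\simeq B^{\cy}M.
$$
We shall use only the following property of this map.
\begin{itemize}
\item[(S)] The map $s\colon BM\to B^{\cy}M$ is natural in the group-like monoid
$M$, and $ps\simeq\id$.
\end{itemize}
Naturality for the map from the trivial monoid shows that $s$ is based.

If $G$ is a commutative monoid, we may also evaluate it on the collapse map
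$S^1_{\bullet+}\to S^0$, which sends all of $S^1_\bullet$ to the non-base
point. This defines the natural multiplication map $r\colon B^{\cy}G\to G$.

\section{Units of ring spectra and their traces}\label{traces}

In this section we recall the maps that make up $\eta_R$ and express $\eta_R$
in terms of $s$ and $r$.

\subsection{Units and topological Hochschild homology}
Let $\I$ be the category of finite sets $\mathbf n=\{1,\dots,n\}$ and
injections, which is permutative under concatenation. For a symmetric ring
spectrum $R$ and a finite set $S$, B\"okstedt's model of
$\Omega^\infty(R^{\wedge S})$ is
$$
R[S]=\hocolim_{(\mathbf n_x)\in\I^S}
\Map_*\Bigl(\bigwedge_{x\in S}S^{n_x},\bigwedge_{x\in S}R_{n_x}\Bigr).
$$
In particular $R[*]=\Omega^\infty(R)$. Let
$\Omega^n(R_n)^*\subseteq\Omega^n(R_n)$ consist of the elements having a
multiplicative inverse, up to homotopy, in some $\Omega^m(R_m)$. Put
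$G=GL_1(R)=\hocolim_\I\Omega^n(R_n)^*$. Taking smash products of maps gives
$$
j\colon G^S\to R[S],
$$
which for $S=*$ is the inclusion of the units. We regard these homotopy
colimits as classifying spaces of topological categories of elements.

A map $S\to S'$ with ordered fibres acts on both sides of $j$: one concatenates
the $\mathbf n_x$ in each fibre and multiplies in $R$. This action is strictly
functorial and commutes with $j$. It makes $G$ a group-like topological monoid,
and it defines
$$
\THH(R)=|R[S^1_\bullet]|\qquad\text{and}\qquad j\colon B^{\cy}G\to\THH(R).
$$

Now let $R$ be commutative. This means that changing the order of the factors
in a product changes the result by the corresponding block permutation. The
block permutations thus give natural isomorphisms by which reorderings act on
the categories of elements, compatibly with $j$. By Section \ref{gamma}, $G$ is
a commutative monoid, and $gl_1(R)$ is the associated spectrum. In the same way,
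$j\colon G(S_+)=G^S\to R[S]$ is a natural transformation of functors on finite
sets and \emph{all} maps. The degree-wise multiplication
$r\colon\THH(R)\to\Omega^\infty(R)$ is the map induced by $S^1_\bullet\to*$.

\subsection{The trace map}
Let $M_n(R)$ be the ring spectrum of $n\times n$ matrices, so that $M_1(R)=R$,
and let $GL_n(R)=GL_1(M_n(R))$. The space $\K(R)$ is the group completion of
$\coprod_nBGL_n(R)$ under block sum. By definition \cite[\S4]{Sch}, $\tr$ is the
extension to $\K(R)$ of the maps
$$
BGL_n(R)\xrightarrow{s}B^{\cy}GL_n(R)\xrightarrow{j}\THH(M_n(R))\to\THH(R).
$$
The last arrow is the multi-trace, the spectrum level form of
$$
a^0\otimes\dots\otimes a^k\mapsto
\sum_{i_0,\dots,i_k}a^0_{i_ki_0}\otimes\dots\otimes a^k_{i_{k-1}i_k}.
$$
To form the sums one replaces $\THH(R)$ by an equivalent topological monoid.
For $n=1$ there is a single term, and under that equivalence the multi-trace is
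the identity.

\begin{proposition}\label{reduction}
For $G=GL_1(R)$, the map $\eta_R$ is homotopic to $rs\colon BG\to G$ followed
by the inclusion $G\subseteq\Omega^\infty(R)$.
\end{proposition}

\begin{proof}
Taking $n=1$ above shows that $\tr$ restricts to $js$ on $BG$. The square
$$
\begin{CD}
B^{\cy}G @>r>> G\\
@VjVV @VVjV\\
\THH(R) @>r>> \Omega^\infty(R)
\end{CD}
$$
commutes, since it expresses the naturality of $j$ for $S^1_\bullet\to*$. Hence
$\eta_R\simeq rjs\simeq jrs$.
\end{proof}

\begin{remark}
In \cite[\S\S5--6]{Sch} the coherent functors above are made strict by replacing
$\I^{\bar T}$ with a category $\mathcal D(T)$ of sum diagrams. This leads to the
same spectrum $gl_1(R)$ and the same map $r$. Indeed, the forgetful functor
$\pi\colon\mathcal D(T)\to\I^{\bar T}$ is an equivalence, and the bijections
that constitute a sum diagram make it pseudonatural in $T$. It therefore
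identifies the $\Gamma$-space used there with ours, and the map
$BG\to G(S^1)$ used there is a section of this identification.

Likewise $\pi$ gives a natural equivalence $\pi_*\colon R'[S]\to R[S]$, where
$R'$ is the strict version. In \cite{Sch} the map $r$ is defined by collapsing
$S^1_\bullet$ in $|R'[S^1_\bullet]|$, and $R'[S]$ is identified with $R[S]$ by
including both in a homotopy colimit over $\I^S\times\mathcal D(S_+)$. The
pseudonatural functor $(\mathbf n,\theta)\mapsto\mathbf n\sqcup\pi\theta$
retracts this homotopy colimit onto $R[S]$ and restricts to $\pi_*$ on $R'[S]$.
So the identification is $\pi_*$, which commutes with the collapse by
naturality.
\end{remark}

\section{The Hopf map and natural maps on infinite loop spaces}\label{hopf}

In this section $G$ ranges over group-like commutative monoids and $g$ is the
corresponding connective spectrum. By a \emph{natural map} $BG\to G$ we mean a
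natural transformation between these two functors to $\mathcal S$. The constant
map, the composite $rs$ and $\Omega^\infty(\id_g\wedge\eta)$ are examples.
Natural maps and homotopies between them are automatically based, by naturality
for $0\to g$.

\begin{lemma}\label{yoneda}
There are exactly two homotopy classes of natural maps $BG\to G$, represented
by the constant map and by $\Omega^\infty(\id_g\wedge\eta)$.
\end{lemma}

\begin{proof}
By Theorem \ref{segal}, the two functors on connective spectra are
$$
B=\colim_{[k]\in\Delta^{\mathrm{op}}}\Map(DS^1_k,-)
\qquad\text{and}\qquad\Omega^\infty.
$$
Each $DS^1_k$ is connective, so the Yoneda lemma gives
$$
\Nat(B,\Omega^\infty)\simeq\lim_{[k]\in\Delta}\Omega^\infty(DS^1_k)
\simeq\lim_{[k]\in\Delta}\Map_*(S^1_k,\Omega^\infty\Sph)
\simeq\Map_*(S^1,\Omega^\infty\Sph).
$$
The set of components is $\pi_1^s$, which has two elements. For $g=\Sph$ the
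map $\Omega^\infty(\id_g\wedge\eta)$ sends the generator of
$\pi_1(\Sph\wedge S^1)$ to $\eta\neq0$, so it is not in the class of the
constant map.
\end{proof}

To decide which class contains $rs$, we use the permutative groupoid
$\mathcal L$ of graded lines. Its objects are the integers, each with
automorphism group $\{\pm1\}$, and there are no other morphisms. The monoidal
product adds objects and multiplies morphisms. The symmetry
$$
\tau_{a,b}\colon a+b\to b+a
$$
is the sign $(-1)^{ab}$. Thus $|\mathcal L|$ is a group-like commutative monoid
with $\pi_1|\mathcal L|=\{\pm1\}$.

\begin{lemma}\label{sign}
For $G=|\mathcal L|$, the map $rs\colon BG\to G$ takes the loop given by the
edge $(1)$ to $-1\in\pi_1G$.
\end{lemma}

\begin{proof}
First consider the discrete group $\Z$. The tuples $(a_0,\dots,a_k)$ with sum
zero form a union of components of $B^{\cy}\Z$, and $p$ maps this union
isomorphically onto $B\Z$. Since $s$ is based and $B\Z$ is connected, $s$ lands
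there. By (S) it is then inverse to this isomorphism. So $s$ takes the loop
$(1)$ to the class of the loop $(-1,1)$.

The inclusion of the objects $\Z\to|\mathcal L|$ is a map of monoids, although
not of commutative monoids. By (S), the section $s\colon BG\to B^{\cy}G$
therefore also takes the loop $(1)$ to the class of the loop $(-1,1)$.

It remains to evaluate $r$ on an edge $(a,b)$. The face maps
$d_1,d_0\colon S^1_{1+}\to S^1_{0+}=S^0$ are both the collapse map, with the two
opposite orderings. By its definition, $r$ is the identity on vertices and takes
the edge to the path from $d_1(a,b)=b+a$ to $d_0(a,b)=a+b$ given by the
reordering between them. This path is the symmetry $\tau_{b,a}$. For
$(a,b)=(-1,1)$ we obtain $\tau_{1,-1}=-1$.
\end{proof}

\begin{proposition}\label{eta}
For every group-like commutative monoid $G$, the composite
$$
\Omega^\infty(g\wedge S^1)\simeq BG\xrightarrow{s}B^{\cy}G
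\xrightarrow{r}G\simeq\Omega^\infty(g)
$$
is homotopic to $\Omega^\infty(\id_g\wedge\eta)$, naturally in $G$.
\end{proposition}

\begin{proof}
By Lemma \ref{sign} the natural map $rs$ is not homotopic to the constant one.
By Lemma \ref{yoneda} there is only one other class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{eta} to $G=GL_1(R)$ and combine it with Proposition
\ref{reduction}.
\end{proof}

\begin{remark}
The conclusion does not depend on the choice of a section satisfying (S). Nor
does it depend on the natural equivalences chosen in Theorem \ref{segal}, since
with any choice $\Omega^\infty(\id_g\wedge\eta)$ is essential for $g=\Sph$.
Moreover, applying Proposition \ref{eta} to the spectra $g\wedge T$, for $T$ in
$\Gamma^o$, gives a homotopy between maps of $\Gamma$-spaces. So $rs$ is
multiplication by $\eta$ also as an infinite loop map.
\end{remark}

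\end{document}
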